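\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}\newcommand{\TT}{\mathbb T}
\newcommand{\eps}{\varepsilon}\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}\newcommand{\cS}{\mathcal S}

\title{Expansion of collision graphs and linear spread of information among hard spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the spread of information among mobile agents that move deterministically, as elastic hard spheres in equilibrium on a torus of dimension $d\ge2$. Information is passed on at collisions. We prove that, at any fixed and sufficiently small density, it spreads at linear speed on all scales. In particular, on a torus of side $n$, all but a small fraction of the agents inform all but a small fraction of the agents in time $O(n)$. This is tight up to a factor $\log n$. The proof needs no mixing in time, and rests instead on an expansion property of the graph of collisions.
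\end{abstract}

\section{Introduction}

We ask how fast information travels through a population of agents that obey Newton's laws. Let $d\ge2$, let $n$ be an integer and let $\TT=(\mathbb R/n\mathbb Z)^d$. The agents, which we call \emph{particles}, are balls of diameter $\eps$. Set $\mu=\eps^{1-d}$. At time $0$ the centres form a Poisson point process of intensity $\mu$, conditioned on the balls being disjoint, and the velocities are independent standard Gaussian vectors. From then on the particles move in straight lines and collide elastically. This is the hard-sphere gas in equilibrium, and it is stationary in time. In our units the mean free path and the mean free time are of order $1$, and the balls fill a fraction of order $\eps$ of the volume. Fixing $\eps$ therefore means fixing the density.

An uninformed particle becomes informed when it collides with an informed one. So $a$ \emph{informs} $b$ by time $t$ if a chain of collisions at increasing times in $[0,t]$ leads from $a$ to $b$. We are interested in the \emph{flooding time}, by which we mean the time needed to inform nearly all particles.

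The difficulty is that no randomness enters after time $0$. The informed set at time $t$ is a function of the configuration at time $t$, and so are all later collisions. One has to exclude, for instance, that informed and uninformed particles pass through the same region and collide only with their own kind. No known mixing estimate does this at fixed density and large volume.

For independent random walks the problem is well understood. Kesten and Sidoravicius proved linear growth and a shape theorem on $\mathbb Z^d$ \cite{KS05,KS08}. On the torus, flooding was analysed for large transmission radius in \cite{CMPS} and up to logarithmic factors in \cite{Lam}. Gracar and Stauffer \cite{GS} obtained the order $\Theta(n)$ by means of a Lipschitz surface of good space-time cells; see also \cite{GS19,G26}. Linear growth is also known for the zero-range process on $\mathbb Z$ \cite{BT}, and when informed and uninformed walkers jump at different rates \cite{DS}. All these agents receive fresh randomness as they move. Gracar and Stauffer close their paper by suggesting an extension to dependent particles, provided that these mix locally.

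Infection by collisions among hard spheres was proposed by Pulvirenti and Simonella \cite{PS20}. In kinetic theory the set of particles informed by a given one is called its forward cluster. Its time reversal is studied in \cite{APST,PS21}, and the undirected collision clusters in \cite{PSW}. These works concern the limit $\eps\to0$, as do Lanford's theorem \cite{Lanford} and its long-time versions \cite{BGS,DHM}. They give no control as $t\to\infty$ with $\eps$ fixed. For extended Hamiltonian systems the classical results valid at all times, such as \cite{MPPT,BCDM} for anharmonic crystals, bound the spread of a perturbation from above. We know of no earlier proof that the forward cluster of a hard sphere fills a linearly growing region.

\subsection{Our results}

For $s\le n$ let $\Lambda_s=[-s/2,s/2)^d\subset\TT$. This cube contains about $\mu s^d$ particles.

\begin{theorem}\label{thm:main}
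For every $d\ge2$ there is $C_*=C_*(d)$ with the following property. For every $\gamma>0$ there is $\eps_0>0$ such that, for each fixed $\eps\le\eps_0$, the following holds with probability tending to $1$ as $s\to\infty$, uniformly in $n\ge s$. One can discard at most $\gamma\mu s^d$ of the particles in $\Lambda_s$ at time $0$, and at most $\gamma\mu s^d$ of the particles in $\Lambda_s$ at time $C_*s$, so that every remaining particle of the first set informs every remaining particle of the second by time $C_*s$.
\end{theorem}

The case $s=n$ bounds the flooding time of the torus by $C_*n$. The case $n\gg s$ says that a typical forward cluster fills a linearly growing cube. The speed is at least a constant times the thermal speed, and this constant does not depend on the density. The theorem is sharp up to a logarithm.

\begin{theorem}\label{thm:upper}
There is $C=C(d)$ such that, for each fixed small $\eps$, the following holds with probability tending to $1$ as $s\to\infty$, uniformly in $n\ge s$. For all $t\in[1,s]$, information started at any one particle of $\Lambda_s$ travels a distance at most $Ct\log s$ by time $t$.
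\end{theorem}

The fraction $\gamma$ in Theorem~\ref{thm:main} can be made small by lowering the density. We do not prove that it tends to $0$ at fixed density.

The idea is to prove a statement about \emph{all} sets of particles, so that the history of the informed set becomes irrelevant. Call a unit cell good at time $t$ if the collisions near it, during a time window of constant length, cross every balanced partition of its particles many times. We show that a cell is good with probability close to $1$. We know nothing about how bad cells at distant times are correlated. But at each single time they are sparse enough for an isoperimetric inequality to hold, and hence the informed set grows at a rate proportional to its surface.

Several ingredients are borrowed. Expansion of stationary snapshots was used to bound flooding times in \cite{CMPS}, and isoperimetry in percolation goes back to \cite{BM,MR}. Our proof of expansion adapts sprinkling and the counting of cuts from random graphs \cite{AKS,LM}. Here the sprinkled edges are particles that fly through the time window without colliding, since these can be resampled without disturbing the others. The doubling argument in Lemma~\ref{lem:insert} is modelled on the pruning of collision trees in \cite{BGS}.

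Section~\ref{sec:insert} controls the effect of adding one particle. Section~\ref{sec:exp} proves expansion, and Section~\ref{sec:spread} applies it to the spread of information. Standard facts about the gas are collected in the appendix.

\section{Insertion framework}\label{sec:insert}

Write $\omega_t$ for the set of states $z=(x,v)$ of the particles at time $t$, and $\omega=\omega_0$. Let $M$ be the standard Gaussian density and $m(dz)=dx\,M(v)\,dv$. A state \emph{fits} in $\omega$ if its ball overlaps no ball of $\omega$. A \emph{contact} of a particle with a curve $y(t)$ is an entrance of its centre into the ball of radius $\eps$ around $y(t)$. A \emph{cell} is a cube $x+[0,1)^d$ with $x$ an integer point.

Throughout, $\eps$ is small and $n\ge1/\eps$. Constants may depend on $d$ and on parameters already fixed. They never depend on $n$, and they depend on $\eps$ only when written $C_\eps$. In Sections~\ref{sec:insert} and~\ref{sec:exp}, limits and $o(1)$ refer to $\eps\to0$, uniformly in $n$. Fix $T\ge1$.

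\subsection{Adding a particle}

Suppose $z=(x,v)$ fits in $\omega$. We follow the evolutions of $\omega$ and $\omega+z$ together. Start with $\xi=\omega$, $D=\emptyset$ and $D'=\{z\}$, and let each of these three systems evolve by its own hard-sphere dynamics. When a particle of $\xi$ has a contact with a particle of $D\cup D'$, remove it from $\xi$ and put a copy of it in both $D$ and $D'$. At all times $\xi\cup D$ is then the evolution of $\omega$, and $\xi\cup D'$ is that of $\omega+z$. We call $D\cup D'$ the \emph{disturbance} of $z$.

Let $\cS(z)$ be the set of particles removed from $\xi$ by time $T$. Let $t_1<t_2<\cdots$ be the contact times and $w_1,w_2,\dots$ the incoming velocities of the removed particles. Put $E_k=|v|^2+\sum_{l\le k}|w_l|^2$ and $N=|\cS(z)|$. Let $K_z$ be the sum of $2(1+N)+T(1+E_N)$ and the same quantity for reversed time. Set $K_z=0$ and $\cS(z)=\emptyset$ if $z$ does not fit. Since $D$ and $D'$ conserve energy between contacts,
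\begin{equation}\label{eq:K}
\parbox{0.84\linewidth}{during $[-T,T]$ the two evolutions differ only in at most $K_z$ pieces of trajectory, each of which is $K_z$-Lipschitz and stays within distance $K_z$ of $x$.}
\end{equation}

\begin{lemma}\label{lem:insert}
There are $C,c>0$ such that $\PP(K_z>r)\le Ce^{|v|^2/4}e^{-cr}$ for all $r$, all $x$ and almost all $v$.
\end{lemma}

\begin{proof}
The \emph{history} of the first $k$ contacts records, for each $l\le k$, the time $t_l$, the particle $y_l$ of the disturbance that is touched, the direction $\sigma_l\in S^{d-1}$ of the contact, and $w_l$. It determines the motion of the disturbance until the next contact. Apply the flux formula \eqref{eq:flux} to these curves, and drop the conditions that the contact is the next one and that the particle fits. By induction on $k$, the joint law of the history and of $\xi$ just after $t_k$ is at most
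\begin{equation}\label{eq:hist}
\prod_{l\le k}\big((w_l-\dot y_l(t_l))\cdot\sigma_l\big)_-M(w_l)\,dt_l\,d\sigma_l\,dw_l\ \otimes\ \PP(d\xi).
\end{equation}
Before $t_k$ the disturbance has fewer than $2k$ particles, and their speeds sum to at most $k+E_k$. Sum over $y_l$ and integrate over $\sigma_l$. Using $u^k\le(8k)^ke^{u/8}$, the density of $(t_l,w_l)_{l\le k}$ is at most
\begin{equation}\label{eq:dens}
C^k(k+E_k)^k\prod_{l\le k}(1+|w_l|)M(w_l)\le(Ck)^ke^{|v|^2/8}\prod_{l\le k}e^{-|w_l|^2/4}.
\end{equation}
Hence, for a small enough $\tau=\tau(d,T)$ and all $k\ge1$,
\[
\PP(t_{2k}\le T,\ t_{2k}-t_k\le\tau)\le e^{|v|^2/8}(Ck)^{2k}\frac{T^k\tau^k}{(k!)^2}\le e^{|v|^2/8}2^{-k}.
\]
Let $p=\lceil T/\tau\rceil$. If $N\ge2^pk$, then the event above holds with $2^jk$ in place of $k$ for some $j<p$. So $\PP(N\ge2^pk)\le e^{|v|^2/8}2^{1-k}$. Also, by \eqref{eq:dens},
\[
\PP(N\le br,\ E_N-|v|^2\ge r)\le e^{|v|^2/8}e^{-r/8}\sum_{k\le br}(CT)^k .
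\]
Taking $b$ small shows that $N+E_N-|v|^2$ has an exponential tail with prefactor $Ce^{|v|^2/8}$. The lemma follows by reversibility.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $T=1$. Every particle informed by $z$ belongs to $D'$, so in unit time the information moves at most $K_z$. By \eqref{eq:gnz}, Lemma~\ref{lem:insert} and a union bound, with probability tending to $1$ we have $K_z\le C\log s$ for every integer time $k\le s$ and every $z\in\omega_k$ within distance $s^2$ of the origin. Here $K_z$ is computed for the configuration $\omega_k-z$. Now induct on $k$.
\end{proof}

The \emph{fraction} of particles with a translation invariant property is $\mu^{-1}$ times their expected number per unit volume. Let $\deg(i)$ be the number of \emph{partners} of $i$, that is, of distinct particles with which $i$ collides during $[0,T]$. An inserted particle has at most $K_z$ partners, so \eqref{eq:gnz} gives
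\begin{equation}\label{eq:deg}
\EE\sum_{i:\,x_i(0)\in[0,1)^d}\deg(i)^2\le C\mu .
\end{equation}
By Cauchy--Schwarz on the whole torus, if a fraction $p$ of the particles have some property, then a fraction at most $C\sqrt p$ have a partner with that property.

We will use the following fact twice. If $y$ is a $K$-Lipschitz curve with $|y|\le K$, then for $\eta>0$
\begin{equation}\label{eq:tube}
\operatorname{vol}\{v:\ |tv-y(t)|\le2\eps\text{ for some }t\in[\eta,T]\}\le C(K,\eta,T)\,\eps^{d-1}.
\end{equation}
Indeed, this set lies in a tube of radius $2\eps/\eta$ around the curve $y(t)/t$.

\begin{lemma}\label{lem:two}
Let $z',z''$ have given positions within distance $\eps$ of the origin and independent standard Gaussian velocities. Insert them separately in the same $\omega$. For $\eta>0$, the following holds with probability at least $1-C\eta-o(1)$. Both fit, neither has a contact during $[0,\eta]$, and their disturbances stay at distance more than $\eps$ during $[\eta,T]$. In particular $\cS(z')\cap\cS(z'')=\emptyset$.
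\end{lemma}

\begin{proof}
The first two conditions fail with probability $O(\eps+\eta)$. By Lemma~\ref{lem:insert} we may assume that $K_{z'},K_{z''}\le K$ for a fixed $K$. Run both constructions with a common $\xi$, from which every contact removes a particle. This reproduces the two separate disturbances until they first touch. As in \eqref{eq:hist}, the law of the two histories before that time is bounded by the product of their weights. The number of contacts and all velocities are bounded in terms of $K$, and so the weights are bounded too.

Parametrize the second history by the velocity $v''$ of $z''$, its times, labels and directions, and the differences $w_l-v''$. By Galilean invariance its particles are at positions $tv''+y_i(t)$, where $y_i$ does not depend on $v''$. When all other parameters are fixed, \eqref{eq:tube} shows that the values of $v''$ for which the disturbances touch have volume $O(\eps^{d-1})$.
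\end{proof}

\subsection{Concentration, decoupling and free lines}

\begin{definition}
A random variable is \emph{restricted} to $A\subset\TT$ if it is a function of the collection, over the particles $i$ that visit $A$, of the maps $t\mapsto x_i(t)$ on $\{t\in[-T,T]:x_i(t)\in A\}$.
\end{definition}

\begin{lemma}\label{lem:dec}
Let $F,F'$ be restricted to sets $A,A'$, each a union of at most $h$ cells.
\begin{enumerate}
\item[(i)] If $|F(\omega+z)-F(\omega)|\le bK_z^2$ whenever $z$ fits, then $\operatorname{Var}F\le Cb^2\mu h$.
\item[(ii)] If $|F|,|F'|\le1$ and $\operatorname{dist}(A,A')\ge r$, then $|\operatorname{Cov}(F,F')|\le C\mu he^{-cr}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:K}, adding $z$ changes $F$ only if $K_z\ge\operatorname{dist}(x,A)$. So (i) follows from Lemma~\ref{lem:insert} and the Poincar\'e inequality \eqref{eq:poin}. Let $\tilde F$ be the conditional expectation of $F$ given the part of $\omega$ within distance $r/3$ of $A$. The same inequality gives $\EE(F-\tilde F)^2\le C\mu he^{-cr}$, and likewise for $F'$. Applying \eqref{eq:mix} to $\tilde F$ and $\tilde F'$ proves (ii).
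\end{proof}

We identify $\ell=(x,v)$ with the line $\ell(t)=x+tv$. It is \emph{free} if it stays at distance more than $\eps$ from all centres during $[0,T]$. Let $\cF$ be the set of free lines, and define the collision frequency
\[
\nu(v)=\iint((w-v)\cdot\sigma)_-M(w)\,d\sigma\,dw\ \ge\ \nu_0>0 .
\]

\begin{lemma}\label{lem:free}
For bounded $\psi$ with compact support, $\int\psi(\ell)\,(\one_{\cF}(\ell)-e^{-\nu(v)T})\,d\ell\to0$ in $L^2(\PP)$. The fraction of particles with no collision during $[0,T]$ is at most $e^{-\nu_0T}+o(1)$.
\end{lemma}

\begin{proof}
Let $S_v(t)$ be the probability that a line with velocity $v$ is free during $[0,t)$. Decompose according to the first contact and use \eqref{eq:flux}. This gives
\[
S_v(t)=1-O(\eps)-\int_0^t\!\!\iint((w-v)\cdot\sigma)_-M(w)\,S'\,d\sigma\,dw\,du .
\]
Here $S'$ is the probability that $z=(\ell(u)+\eps\sigma,w)$ fits at time $u$, and that $\ell$ is free during $[0,u)$ once $z$ is added at time $u$.

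We compare $S'$ with $S_v(u)$. Translate $z$ to the origin of space-time, so that its backward disturbance does not depend on $v$. Except with probability $O(\eps+\eta(1+|w|))$, the particle $z$ fits and flies straight during $[-\eta,0]$. It then does not meet $\ell$ again in that interval. By Lemma~\ref{lem:insert} and \eqref{eq:tube}, the probability that the disturbance meets $\ell$ during $[-T,-\eta]$ tends to $0$ after integration over $v$ in a bounded set. As $\eta$ is arbitrary, $S_v(t)=1-\nu(v)\int_0^tS_v(u)\,du$ up to an error that tends to $0$ in $L^1_{\rm loc}(dv)$, uniformly in $t\le T$. Gronwall's inequality gives $S_v(T)\to e^{-\nu(v)T}$ in $L^1_{\rm loc}$. With \eqref{eq:gnz}, this proves the second statement.

A $K$-Lipschitz curve blocks a set of lines of measure at most $CK/\mu$ in the support of $\psi$. By Lemma~\ref{lem:dec}(i), the variance of $\int\psi\one_\cF\,d\ell$ is then $O(1/\mu)$. This proves the first statement.
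\end{proof}

\section{Expansion of the collision graph}\label{sec:exp}

For a cube $A$ and a time interval $\mathcal I$, let $G(A,\mathcal I)$ be the following graph. Its vertices are the particles in $A$ at time $0$. Two of them are adjacent if they collide during $\mathcal I$ with both centres in $A$. Let $Q=[-1,2)^d$. For a set $V$ of particles, $V\cap Q$ denotes those that are in $Q$ at time $0$.

\begin{definition}[Expansion event]\label{def:exp}
The event $E_{\rm exp}(\gamma,\delta,T,L)$ holds if the following is true for every partition $(V_1,V_2,W)$ of the vertices of $G([-L,L]^d,[-1,T+1])$. If $|W|\le\delta\mu$ and no edge joins $V_1$ to $V_2$, then $\min_j|V_j\cap Q|\le\gamma\mu$.
\end{definition}

\begin{theorem}\label{thm:exp}
For every $\gamma\in(0,1)$ there are $\delta\in(0,\gamma]$ and $T,L,C$ such that $\PP(E_{\rm exp}(\gamma,\delta,T,L))\ge1-C/\mu$ for all small $\eps$.
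\end{theorem}

We first describe the lines that will be sprinkled. Fix $\Omega=\{(x,v):|x|\le h,\ |v|\le h\}$ and $\tau\in(0,1]$, and put $I=[-\tau,0]$ and $J=[T,T+\tau]$. For $a,b\in\Omega$, regarded as states at times $0$ and $T$, define the \emph{extrapolations}
\[
\bar a(t)=x_a+tv_a,\qquad \bar b(t')=x_b+(t'-T)v_b .
\]
Let $\cL(a,b)$ be the set of lines that leave the $\eps$-ball around $\bar a(t)$ at some $t\in I$ and enter the $\eps$-ball around $\bar b(t')$ at some $t'\in J$. We do not include lines that wind around the torus. All these lines have bounded speed and stay in a bounded set during $[-1,T+1]$, with bounds depending only on $T$ and $h$.

Parametrize them by $\ell(t)=\bar a(t)+\eps\sigma$ and $\ell(t')=\bar b(t')+\eps\sigma'$. The map $\ell\mapsto(\ell(t),\ell(t'))$ has Jacobian $(t'-t)^d$. Therefore
\begin{equation}\label{eq:pair}
\mu^2\!\int_{\cL(a,b)}\!f\,dm=\int f(\ell)M(v)\frac{((v-v_a)\cdot\sigma)_+\,((v-v_b)\cdot\sigma')_-}{(t'-t)^d}\,dt\,dt'\,d\sigma\,d\sigma' .
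\end{equation}
In particular $m(\cL(a,b))\le C\tau^2\mu^{-2}$. The formula also holds for piecewise linear curves in place of $\bar a,\bar b$, if lines are counted with multiplicity.

A \emph{pair} consists of $a\in\omega_0\cap\Omega$ and $b\in\omega_T\cap\Omega$. A line $\ell\in\cL(a,b)$ is \emph{spoiled} for this pair if
\begin{itemize}
\item $b$ has a collision during $J$, or
\item during $J$ the line has a contact with the true or the extrapolated trajectory of a particle other than $b$, or
\item one of these two things happens, in reversed time, for $a$ and $I$.
\end{itemize}
An unspoiled line belongs to $\cL(a,b)$ for only one pair. A particle added on a free and unspoiled line collides with both $a$ and $b$. Let $\Sigma$ be the sum over all pairs of the $m$-measure of the lines spoiled for that pair.

The theorem will be deduced from three claims, whose proofs are given afterwards.

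\begin{claim}\label{cl:large}
For every $\beta>0$ there is $T$ such that the following holds for all large $L$ and every $k$. The expected number of particles in $Q$ whose component in $G([-L,L]^d,[0,T])$ has fewer than $k$ vertices is at most $(\beta+o(1))\mu$.
\end{claim}

\begin{claim}\label{cl:vis}
For all $T,h,\beta$ there is $\kappa>0$ such that the following holds for all small $\tau$. The expected number of pairs with $m(\cL(a,b)\cap\cF)<\kappa\tau^2\mu^{-2}$ is at most $(\beta+o(1))\mu^2$.
\end{claim}

\begin{claim}\label{cl:spoil}
$\EE\Sigma\le C\tau^3+o(1)$, where $C$ depends only on $d,T,h$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $\beta=\gamma^2/100$ and take $T$ from Claim~\ref{cl:large}. Choose $h$ so that the expected number of particles in $Q$ whose state at time $0$ or $T$ lies outside $\Omega$ is at most $\beta\mu$. This is possible because, by stationarity, the speed of a typical particle has bounded mean at every time. Take $L$ so large that Claim~\ref{cl:large} applies and that all lines of the sets $\cL(a,b)$ stay in $[-L+1,L-1]^d$ during $[-1,T+1]$. Take $\kappa$ from Claim~\ref{cl:vis}. We will choose $\tau$, and then $k\ge2$ and $\delta\le\gamma/8$. The constants below do not depend on these three.

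Let $G$ be the graph of Definition~\ref{def:exp}, let $G^0=G([-L,L]^d,[0,T])$, and put
\[
X=\min\Big\{|W|+\sum_{j=1,2}(\gamma\mu-|V_j\cap Q|)_+\Big\}.
\]
The minimum is over the partitions of $G$ with no edge between $V_1$ and $V_2$. If $X>\delta\mu$, then $E_{\rm exp}$ holds. Adding $z$ changes $X$ by at most $2K_z$ (with horizon $T+1$), because all disturbed particles can be moved to $W$. So $\operatorname{Var}X\le C\mu$ by Lemma~\ref{lem:dec}(i). By Chebyshev's inequality it suffices to prove that $\PP(X\ge2\delta\mu)\ge1/2$.

Call a particle \emph{free} if it has no collision during $[0,T]$, and let $\zeta$ be the configuration of the other particles. Deleting a free particle, or adding a particle on a free line, changes neither $\zeta$ nor its evolution during $[0,T]$. Let $P$ be the set of particles in $Q$ whose states at times $0$ and $T$ lie in $\Omega$ and whose component in $G^0$ has at least $k$ vertices. Then $P$ is determined by $\zeta$. By the claims, \eqref{eq:deg}, \eqref{eq:gnz} and Markov's inequality, the following hold together with probability at least $2/3$ when $\eps$ is small.
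\begin{enumerate}
\item[(a)] At most $\gamma\mu/4$ particles in $Q$ are outside $P$.
\item[(b)] At most $\gamma^2\mu^2/8$ pairs have $m(\cL(a,b)\cap\cF)<\kappa\tau^2\mu^{-2}$.
\item[(c)] $\Sigma\le C\tau^3$, and at most $C\tau^3\mu$ free particles $z$ lie on a line that is spoiled for some pair of $\omega-z$.
\item[(d)] The sum of $1+\deg(i)^2$ over the non-free vertices of $G^0$ is at most $C\mu$.
\end{enumerate}

\emph{A small separator avoids a large set of lines.} Assume (a)--(d) and $X<2\delta\mu$. Take a minimizing partition and put $P_j=V_j\cap P$, so that $|P_j|\ge\gamma\mu/2$. Let $U$ be the union of the sets $\cL(a,b)$, where $a$ is the state at time $0$ of a particle of $P_1$ and $b$ is the state at time $T$ of a particle of $P_2$. By (b) and (c), for small $\tau$,
\[
\lambda_U:=\mu\,m(U\cap\cF)\ge\mu\,(\gamma^2\kappa\tau^2/8-\Sigma)\ge\lambda_0:=\gamma^2\kappa\tau^2\mu/16 .
\]
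Let $Z_U$ be the number of free particles on lines of $U$. Each unspoiled one is adjacent in $G$ to both $V_1$ and $V_2$, so it lies in $W$. Hence $Z_U\le(2\delta+C\tau^3)\mu$.

Adding a particle on a free line of $U$ lowers $\lambda_U$ by at most a constant $C_1$. Put $j_0=\lfloor\lambda_0/(2C_1+8)\rfloor$, which is of order $\tau^2\mu$. Fix $\tau$ so small that the last bound gives $Z_U\le j_0$ for all small $\delta$.

\emph{There are few such sets.} Given $\zeta$, the sets $P_1,P_2$ are determined by two choices. The first is the set $W\cap\zeta$. The second is a side for each piece that remains of the components of $G^0$ of size at least $k$, once $W$ is deleted. By (d) and Cauchy--Schwarz, the number of pieces is at most
\[
C\mu/k+\sum_{i\in W}\deg(i)\le C(1/k+\sqrt\delta)\mu .
\]
There are at most $\exp\{C\delta\log(1/\delta)\mu\}$ choices of $W\cap\zeta$. Fix $k$ large and $\delta$ small. Then $U$ belongs to a family $\mathcal U(\zeta)$ that is determined by $\zeta$ and has at most $2^{j_0/2}$ members. If (d) fails, set $\mathcal U(\zeta)=\emptyset$.

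\emph{Sprinkling.} Apply \eqref{eq:gnz} $j_0$ times, each time adding a particle on a free line of $U$. This leaves $\zeta$ unchanged, and $\lambda_U$ stays above $\lambda_0/2$ if it starts above $\lambda_0$. We obtain
\[
(\lambda_0/2)^{j_0}\,\EE\!\sum_{U\in\mathcal U(\zeta)}\!\one\{\lambda_U\ge\lambda_0,\ Z_U\le j_0\}
\le\EE\!\sum_{U\in\mathcal U(\zeta)}\!Z_U^{\,j_0}\one\{Z_U\le2j_0\}\le2^{j_0/2}(2j_0)^{j_0}.
\]
Since $2j_0\le\lambda_0/4$, the probability that (a)--(d) hold and $X<2\delta\mu$ is at most $2^{-j_0/2}$. This tends to $0$, as required.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:large}]
Say that a collision at time $t\in[0,T]$ \emph{closes a short cycle} if its two particles are within distance $k$ in the graph of all collisions during $[0,t)$. A repeated collision is an example. We first show that the expected number of such collisions per unit volume is $o(\mu)$, for any fixed $T$ and $k$.

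Let $z=(0,v)$ and $z'=(\eps\sigma,v')$, with $v,v'$ independent and Gaussian. By \eqref{eq:coll} and time reversal, it suffices to show that the following event has probability $o(1)$: both fit, they move apart, and they are within distance $k$ in the collision graph of $\omega+z+z'$ during $(0,T]$. On the event of Lemma~\ref{lem:two}, this evolution is obtained by superposing the two disturbances. Follow a path from $z$ to $z'$ up to its first vertex in $\cS(z')\cup\{z'\}$. Its edges up to there are collisions in $\omega+z$. So $\cS(z')$ meets the ball $B_k$ of radius $k$ around $z$ in the collision graph of $\omega+z$.

The size of $B_k$ is tight as $\eps\to0$. This follows by induction on $k$ from \eqref{eq:gnz}, \eqref{eq:deg} and the remark after \eqref{eq:deg}: a large ball of radius $k+1$ requires either a large degree or a partner with a large ball of radius $k$. Moreover, $B_k$ does not depend on $v'$. For $i\in\omega$ put $p_i=\PP(i\in\cS(z')\mid\omega)$. Then
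\[
\PP(B_k\cap\cS(z')\ne\emptyset)\le\PP(|B_k|>K)+K\,\EE\max_ip_i .
\]
Let $z''$ be an independent copy of $z'$. By Lemma~\ref{lem:two},
\[
\EE\max_ip_i^2\le\PP(\cS(z')\cap\cS(z'')\ne\emptyset)\to0 .
\]
So short cycles are rare.

Now let $A$ be a cube tiled by translates of $Q$, and let $G_A=G(A,[0,T])$. In a tree, at least half of the vertices have degree at most $2$. A component with fewer than $k$ vertices that is not a tree contains a collision closing a short cycle. So the expected number of vertices in components of size less than $k$ is at most $o(\mu)$ plus twice the expected number of vertices of degree at most $2$.

A particle with at most two partners either has a repeated collision or has no collision during one of the three thirds of $[0,T]$. By Lemma~\ref{lem:free}, such particles form a fraction at most $3e^{-\nu_0T/3}+o(1)$. Next, a particle of $A$ at distance more than $3r$ from $\partial A$ is adjacent in $G_A$ to all its partners, unless it or a partner travels more than $r$. For $r\ge1$, these exceptions form a fraction at most $C(T)/\sqrt r$.

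Choose $T$, then $r$, and then $A$ large. None of these choices depends on $k$. Small components of $G_A$ then contain on average at most $(\beta+o(1))\mu$ particles per translate of $Q$. Components can only grow when $A$ is enlarged, so the claim follows by translation invariance.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:vis}]
Put $Y(a,b)=\mu^2m(\cL(a,b)\cap\cF)$. We first take $a,b\in\Omega$ independent of $\omega$. Let $f=\one_\cF-e^{-\nu(v)T}$. The functions $\EE[f(\ell)f(\ell')]$ are bounded. By Lemma~\ref{lem:free} they tend to $0$ against products of test functions, and hence against every integrable function.

Square \eqref{eq:pair} for this $f$, take expectations and integrate over $(a,b)\in\Omega^2$. Fix the two copies of the parameters $(t,t',\sigma,\sigma')$, with distinct values of $t$ and distinct values of $t'$. Then $(a,b)\mapsto(\ell,\ell')$ is an affine bijection of $\mathbb R^{4d}$. Its linear part does not depend on $\eps$, and its translation part tends to $0$. So the integral over $(a,b)$ tends to $0$, and by dominated convergence so does the whole expression. Hence $Y$ converges in $L^2(\PP\otimes m\otimes m)$ to a deterministic function $g_\tau$ on $\Omega^2$. As $\tau\to0$, uniformly on $\Omega^2$,
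\[
\tau^{-2}g_\tau(a,b)\to c_dT^{-d}\,|v-v_a|\,|v-v_b|\,M(v)e^{-\nu(v)T},\qquad v=(x_b-x_a)/T .
\]
The limit is positive almost everywhere. So there is $\kappa>0$ such that, for all small $\tau$, the set $\{g_\tau\le\kappa\tau^2\}$ has $m\otimes m$-measure at most $\beta$.

Next we show that one curve blocks few lines. Let $\theta(a,b)$ be the supremum, over $K$-Lipschitz curves $y$, of $\mu^2$ times the measure of the lines of $\cL(a,b)$ that come within $\eps$ of $y$ during $[0,T]$. We claim that $\theta(a,b)\to0$ for almost every $(a,b)$. Let $\ell_{t,t'}$ be the line through $\bar a(t)$ and $\bar b(t')$, and let $v$ be its velocity. For $u\in[0,T]$,
\[
\partial_t\ell_{t,t'}(u)=\frac{t'-u}{t'-t}(v_a-v),\qquad\partial_{t'}\ell_{t,t'}(u)=\frac{u-t}{t'-t}(v_b-v).
\]
As $d\ge2$, these vectors are linearly independent for almost every $(a,b,t,t')$. Near such a point, $(t,t')\mapsto\ell_{t,t'}(u)$ is bi-Lipschitz, uniformly in $u$. A blocked line satisfies $|\ell_{t,t'}(u)-y(u)|\le C\eps$ for some $u\in\eps\mathbb Z\cap[0,T]$. So the blocked parameters in this neighbourhood have area $O(\eps^{-1}\eps^2)$. Finitely many such neighbourhoods cover all but an arbitrarily small part of $I\times J$, and $\theta\to0$ follows.

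Finally, count the actual pairs by applying \eqref{eq:gnz} to $a$ at time $0$. By Cauchy--Schwarz and Lemma~\ref{lem:insert}, the terms with $K_a>K$ contribute at most $Ce^{-cK}\mu^2$. If $K_a\le K$, then all but $K$ of the choices of $b$ belong to the evolution without $a$, and adding $a$ lowers $Y$ by at most $K\theta$. In the evolution without $a$, apply \eqref{eq:gnz} to $b$ at time $T$ and argue in the same way. The expected number of pairs in the claim, divided by $\mu^2$, is therefore at most
\[
\iint_{\Omega^2}\PP\big(Y(a,b)<\kappa\tau^2+2K\theta(a,b)\big)\,m(da)\,m(db)+Ce^{-cK}+o(1).
\]
The upper limit of the integral is at most $\beta$. Let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:spoil}]
By reversibility it is enough to consider lines spoiled during $J$. By \eqref{eq:gnz} and \eqref{eq:flux}, the expected number of $b\in\omega_T\cap\Omega$ that collide during $J$ is at most $C\tau\mu$. By Poisson domination, $|\omega_0\cap\Omega|\le C\mu$ outside an event whose contribution is negligible. Each pair contributes at most $C\tau^2\mu^{-2}$, so these $b$ contribute $C\tau^3+o(1)$.

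For the remaining $b$, use \eqref{eq:gnz} at time $T$, and let $\omega'$ be the evolution without $b$. As $b$ does not collide during $J$, the other trajectories during $J$ are those of $\omega'$. At most $K_b$ choices of $a$ lie outside $\omega'_0$, and they contribute $O(1/\mu)$. For a fixed line of bounded speed,
\[
\mu\,m\{b:\ \bar b\text{ has a contact with the line during }J\}\le C\tau .
\]
So we are left with $C\tau$ times the expectation of a sum over $a\in\omega'_0\cap\Omega$. The summand is the measure of the lines of bounded speed that leave $\bar a$ during $I$ and have a contact during $J$ with a true or extrapolated trajectory $y$ of $\omega'$. By \eqref{eq:pair}, it is at most
\[
C\tau\mu^{-2}\int_J\ \sum_{y:\,|y(t')|\le C}(1+|\dot y(t')|)\,dt' .
\]
Both the true and the extrapolated configurations have factorial moments bounded by those of the Poisson process. So the inner sum has $L^2$ norm at most $C\mu$, as does the number of $a$. The total is at most $C\tau^3$.
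\end{proof}

\section{Spread of information using expansion}\label{sec:spread}

Distances in this section are in the supremum norm. For each $\gamma\in(0,1/8]$ fix $\delta,T,L$ as in Theorem~\ref{thm:exp}. Suppose that an arbitrary set of particles, which may depend on the configuration, is informed at some initial time.

\begin{definition}
The cell $x$ is \emph{$\gamma$-good} at time $t$ if $E_{\rm exp}(\gamma,\delta,T,L)$ holds after translation by $(x,t)$, and each of the $3^d$ cells of $x+Q$ contains at least $3\mu/4$ particles. It is \emph{$\gamma$-active} at time $t$ if more than $\delta\mu$ of the particles that are in $x+[-L,L]^d$ at time $t$ become informed during $[t-1,t+T+1]$. When $\gamma$ is omitted it equals $1/8$.
\end{definition}

By Theorem~\ref{thm:exp} and \eqref{eq:poin}, a cell is $\gamma$-good with probability at least $1-C/\mu$. Let $t-1$ be later than the initial time. Apply Definition~\ref{def:exp}, taking for $V_1$ the particles informed before $t-1$ and for $V_2$ those still uninformed at $t+T+1$. We find that
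\begin{equation}\label{eq:local}
\parbox{0.84\linewidth}{if $x$ is $\gamma$-good and not $\gamma$-active, then $x+Q$ contains at most $2\gamma\mu$ informed particles or at most $2\gamma\mu$ uninformed particles.}
\end{equation}

\subsection{Bad cells and isoperimetry at a fixed time}

A \emph{path} is a sequence of distinct cells in which consecutive cells are at distance $1$. Let $\rho(x)$ be the largest $r\le n/4$ such that some path from $x$, stopped on first reaching distance $r-1$, contains fewer than $r/4$ good cells. Set $\rho(x)=0$ if there is no such $r$. With sums over the particles in the cell $x$, put
\[
\Delta(x)=\frac1\mu\Big(\big|\textstyle\sum1-\mu\big|+\big|\sum v_i\big|+\big|\sum|v_i|^2-d\mu\big|\Big).
\]
By \eqref{eq:gnz} and \eqref{eq:poin}, $\EE\Delta(x)\to0$ as $\eps\to0$.

\begin{lemma}\label{lem:rho}
For every $p\ge1$, $\EE\rho(x)^p\to0$ as $\eps\to0$, uniformly in $n$.
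\end{lemma}

\begin{proof}
Let $q=2p+7d$. Define $L_0=\lfloor\mu^{1/(q+d+1)}\rfloor$ and $a_0=1$, and
\[
l_k=\lfloor L_k^{1/2}\rfloor,\qquad L_{k+1}=l_kL_k,\qquad a_{k+1}=a_k(1-3/l_k).
\]
For small $\eps$ all $a_k$ are at least $1/2$. For $L_k\le n/4$, let $H_k(y)$ be the event that some path from $y$, stopped on first reaching distance $L_k$, has fewer than $a_kL_k$ good cells before its last cell. Let $p_k=\PP(H_k(y))$. The event $H_0(y)$ requires a bad cell, so $p_0\le CL_0^d/\mu\le L_0^{-q}$.

A path of level $k+1$ contains $l_k$ paths of level $k$, which start at its first visits to the distances $0,L_k,2L_k,\dots$ and are disjoint apart from their last cells. If it witnesses $H_{k+1}$, then at least four of these witness $H_k$. Two of the four start at distance at least $3L_k$ from each other. By Lemma~\ref{lem:dec}(ii),
\[
p_{k+1}\le CL_{k+1}^{2d}\big(p_k^2+C\mu L_k^de^{-cL_k}\big).
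\]
As $q>6d$, induction gives $p_k\le L_k^{-q}$ when $\eps$ is small.

If $1\le\rho(x)\le L_0$, there is a bad cell within distance $L_0$ of $x$. If $L_k<\rho(x)=r\le L_{k+1}$, the corresponding path contains at least $r/(2L_k)$ paths of level $k$, so one of them witnesses $H_k$. Therefore
\[
\EE\rho(x)^p\le CL_0^{p+d}/\mu+C\sum_kL_{k+1}^{p+d}L_k^{-q}\to0.\qedhere
\]
\end{proof}

For a set $A$ of cells, let $\operatorname{mino}(A)$ be the smaller of the numbers of informed and of uninformed particles in $A$.

\begin{lemma}\label{lem:iso}
Let $\cC$ be a cube of $R^d$ cells, with $R\le n$. At any time at which \eqref{eq:local} applies,
\[
\operatorname{mino}(\cC)\le\sum_{x\in\cC}\operatorname{mino}(x)+C\mu\sum_{x\in\cC}\big(\Delta(x)+\rho(x)^2\big)+C\mu R\,\#\{x\in\cC:x\text{ is active}\},
\]
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Colour each cell according to the majority of its particles. Let $b(A)$ be the number of cells of the rarer colour in $A$. Then
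\[
\operatorname{mino}(\cC)\le\sum_x\big(\operatorname{mino}(x)+\mu\Delta(x)\big)+\mu\,b(\cC).
\]
The Efron--Stein inequality, applied to the colour of a uniformly chosen cell, gives $b(\cC)\le2\sum_\Pi b(\Pi)$. Here the sum is over the two-dimensional coordinate slices $\Pi$ of $\cC$.

Fix $\Pi$, regarded as a planar square. A \emph{border cell} is a cell at distance $1$ in $\Pi$ from a cell of the other colour. By \eqref{eq:local}, every good border cell is active. Split the border cells into path components $\Gamma$, and let $D(\Gamma)$ be the longer side of the bounding rectangle of $\Gamma$.

Two cells of different colours are separated by a simple contour, which is closed or has both ends on $\partial\Pi$. The cells along it belong to a single $\Gamma$. If $D(\Gamma)<R$, the contour does not join opposite sides, so one of the two cells lies in the bounding rectangle of $\Gamma$. Thus either some $D(\Gamma)$ equals $R$, or all cells outside these rectangles have the same colour. In both cases $b(\Pi)\le\sum_\Gamma D(\Gamma)^2$.

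Let $r=\min\{D(\Gamma),\lfloor n/4\rfloor\}\ge D(\Gamma)/5$. Some $x\in\Gamma$ starts a path in $\Gamma$ that reaches distance $r-1$. So either $\rho(x)\ge r$, or $\Gamma$ has at least $r/4$ good cells. Hence
\[
D(\Gamma)^2\le25\rho(x)^2+20R\,\#\{\text{active cells in }\Gamma\}.
\]
Sum over $\Gamma$ and $\Pi$.
\end{proof}

We now collect the probabilistic input in one event. For $\beta\in(0,1/8]$, let
\[
\Xi(x,t)=\Delta(x)+\rho(x)^2+\one\{x\text{ is not $\beta$-good}\},
\]
evaluated at time $t$. Let $R_0=\lfloor s^{1/(3d)}\rfloor$.

\begin{definition}
The evolution is \emph{$\beta$-regular} if the following hold within distance $s^2$ of the origin during $[0,s^{3/2}]$.
\begin{enumerate}
\item[(R1)] The average of $\Xi$ over any cube of cells of side at least $R_0$, and any time interval of length at least $1$, is at most $\beta$.
\item[(R2)] No particle has speed greater than $\log s$.
\end{enumerate}
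\end{definition}

\begin{lemma}\label{lem:reg}
For every $\beta$ and every fixed $\eps\le\eps_0(\beta)$, the evolution is $\beta$-regular with probability tending to $1$ as $s\to\infty$, uniformly in $n\ge s$.
\end{lemma}

\begin{proof}
By covering, it is enough to check (R1) for cubes of side $R_0$ and intervals $[k,k+1]$, with the bound $\beta'=2^{-d}\beta/3$. For small $\eps$ we have $\EE\Xi\le\beta'/3$.

Let $r=R_0^{1/4}$. Define $\Xi'\le\Xi$ by capping $\Delta$ at $r$ and replacing $n/4$ by $r$ in the definition of $\rho$. Lemma~\ref{lem:rho}, with $p=p(d)$ large, and the finiteness of all moments of $\Delta$ give $\EE(\Xi-\Xi')\le C_\eps s^{-2d-3}$. So, with probability tending to $1$, the total of $\Xi-\Xi'$ over all cells and times in question is at most $1$.

After a shift in time, $\Xi'(x,t)$ is restricted to a cube of radius $2r$ around $x$, and it is at most $3r^2$. Expand the $2j$-th central moment of its average over a cube of side $R_0$. By Lemma~\ref{lem:dec}(ii), the terms in which some cell is farther than $6r$ from all the others are smaller than any power of $s$. The remaining terms give at most
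\[
C_j\,r^{4j}(r/R_0)^{dj}\le C_jR_0^{-j/2}.
\]
By Jensen's inequality the same bound holds after averaging over $[k,k+1]$. For $j$ large, Markov's inequality and a union bound give (R1).

A particle that violates (R2) with velocity $v$ had this velocity at time $0$ or acquired it in a collision. In both cases this happened within distance $s^2+|v|s^{3/2}$ of the origin. By \eqref{eq:gnz} and \eqref{eq:coll}, the expected number of such events is at most $C_\eps s^Ce^{-(\log s)^2/4}$.
\end{proof}

\subsection{Growth of a dense informed set}

From here on $\eps$ is fixed, $s$ is large, and $o(1)$ refers to $s\to\infty$. Expansion says nothing about very dilute sets. We must therefore check that the informed particles do not disperse faster than they multiply.

Fix a smooth $\phi:\mathbb R^d\to[0,1]$ that equals $1$ on $[-1,1]^d$ and is positive exactly on $(-2,2)^d$. For $|y|\le10s$ and $R_0\le R\le20s$, let $\phi_{y,R}=\phi((\cdot-y)/R)$ if $R\le n/4$, and $\phi_{y,R}\equiv1$ otherwise. Then $cR^d\le\int\phi_{y,R}\le(4R)^d$. Define the informed density
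\[
u_{y,R}(t)=\Big(\mu\int\phi_{y,R}\Big)^{-1}\sum_{i\text{ informed at time }t}\phi_{y,R}(x_i(t)).
\]

\begin{lemma}\label{lem:grow}
For every $\alpha\in(0,1/24]$ there are $C_\alpha$ and $\beta_\alpha$, depending only on $\alpha$ and $d$, such that the following holds for large $s$. Let the evolution be $\beta$-regular for a fixed $\beta\le\beta_\alpha$. If $u_{y,R}(t_0)\ge2\alpha$, then $u_{y,R}(t)\ge2/3$ for all $t\in[t_0+C_\alpha R,\ s^{3/2}/2]$.
\end{lemma}

\begin{proof}
Write $u=u_{y,R}$ and $\mathcal I=[t_0,t_0+C_\alpha R]$. Let $\langle\cdot\rangle$ be the average over $\mathcal I$ and over a smallest cube of cells containing the support of $\phi_{y,R}$. By (R1), $\langle\Xi\rangle\le\beta$.

\emph{Most cells are nearly pure.} By (R2) and the hard core, at most $C_\eps(R\log s)^d$ particles come near this cube during $\mathcal I$. Each becomes informed at most once, and so it helps to activate a bounded number of cells for a bounded time. The space-time volume is of order $R^{d+1}$. Hence $\langle\one\{\beta\text{-active}\}\rangle=o(1)$, and \eqref{eq:local} gives
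\begin{equation}\label{eq:pure}
\langle\operatorname{mino}(x)\rangle\le\mu\,(2\beta+\langle\Xi\rangle+o(1))\le4\beta\mu .
\end{equation}

\emph{Transport is negligible.} The informed particles of a cell form either its minority or the complement of its minority. So their velocities sum to a vector of length at most
\[
\mu\Delta(x)+\big(\operatorname{mino}(x)\,\mu\,(d+\Delta(x))\big)^{1/2}.
\]
By \eqref{eq:pure} and Cauchy--Schwarz, the average of this quantity is at most $C\mu\sqrt\beta$. The gradient of $\phi_{y,R}$ is $O(1/R)$, and it varies by $O(1/R^2)$ within a cell. So on $\mathcal I$ the function $u$ is the sum of its upward jumps and of a continuous part with total variation at most $CC_\alpha\sqrt\beta+o(1)$. Once $C_\alpha$ is fixed, we take $\beta_\alpha$ so small that this is less than $\alpha$. In particular $u\ge u(t_0)-\alpha\ge\alpha$ on $\mathcal I$.

\emph{The surface advances.} Suppose that $u<3/4$ throughout $\mathcal I$. Choose a cube of cells $\cC$ that carries all but a fraction $\alpha/4$ of $\int\phi_{y,R}$, and such that $\phi_{y,R}\ge c_\alpha$ within distance $c_\alpha R$ of $\cC$. Since $\alpha\le u<3/4$, at each time of $\mathcal I$ we have
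\[
\operatorname{mino}(\cC)\ge c\alpha\mu R^d-\mu\sum_x\Delta(x),
\]
where the sum is over the averaging cube. Insert this in Lemma~\ref{lem:iso}, average over time, and use \eqref{eq:pure} and (R1). If $\beta_\alpha$ is small compared with $\alpha$, then $\cC$ contains on average at least $c\alpha R^{d-1}$ active cells.

The constants $\delta,T,L$ for $\gamma=1/8$ depend only on $d$. So at least $c\alpha C_\alpha\mu R^d$ particles become informed during $\mathcal I$. By (R2) this happens within distance $O(\log s)$ of $\cC$. The jumps of $u$ therefore sum to at least $c\alpha c_\alpha C_\alpha$, where $c$ depends only on $d$. Choose $C_\alpha$ so that this equals $1$. This contradicts $u<3/4$.

Thus $u(t')\ge3/4$ for some $t'\in\mathcal I$. By the transport bound, $u\ge3/4-\alpha$ on $[t',t'+C_\alpha R]$. Repeat the argument from $t'+C_\alpha R$. It shows that $u$ returns to $3/4$ without falling below $3/4-2\alpha\ge2/3$. Iterating proves the lemma.
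\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $\gamma<1/4$. Take $\beta$ small in terms of $\gamma$ and $d$, fix $\eps\le\eps_0(\beta)$, and assume that the evolution is $\beta$-regular. All times below are $O(s)$.

\emph{From a small cube to a large one.} There is $C_0=C_0(d)$ such that, for $s\le R'\le20s$ and $|y|\le R'/2$,
\begin{equation}\label{eq:prop}
u_{y,R_0}(t_0)\ge4^{-d}\gamma\quad\Longrightarrow\quad u_{0,R'}(t)\ge2/3\ \text{ for }t\ge t_0+C_0s .
\end{equation}
Indeed, Lemma~\ref{lem:grow} raises $u_{y,R_0}$ to $2/3$ in time $o(s)$. Since $\phi_{y,2R}\ge\phi_{y,R}$, we have $u_{y,2R}\ge c(d)\,u_{y,R}$. So we can apply the lemma at the scales $2R_0,4R_0,\dots$ with $\alpha=\alpha(d)$, until the scale $R$ lies in $(R'/8,R'/4]$. Then $\phi_{0,R'}\ge\phi_{y,R}$, and we apply the lemma once more. The times form a geometric series, which proves \eqref{eq:prop}.

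\emph{From one particle to a small cube.} Let $t_*=(2C_0+1)s$. Call a particle a \emph{spreader} if $u_{0,20s}(t_*)\ge2/3$ when it alone is informed at time $0$. Suppose that more than $\gamma\mu s^d$ particles of $\Lambda_s$ are not spreaders. Then some cube $y+[-R_0,R_0]^d$ with $|y|\le s$ contains at least $\gamma\mu R_0^d$ of them. Give each non-spreader in this cube its own message. By the hard core there are at most $C_\eps R_0^d$ messages.

Choose $t$ uniformly in $[C_0s,(C_0+1)s]$. Independently choose a cube $\cC$ of $R_0^d$ cells, with its corner uniform among the cells within distance $5s$ of the origin. We use three facts about this choice.
\begin{itemize}
\item By \eqref{eq:prop} with $R'=2s$, the mean number of particles in $\cC$ holding some message is at least $c_1\mu R_0^d$, where $c_1=c_1(d)\le1$. The cube contains at most $\mu R_0^d+\mu\sum_\cC\Delta$ particles. So by (R1), with probability at least $c_1/2$, at least $c_1\mu R_0^d/4$ of them hold a message.
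\item By (R1), $\sum_\cC\Xi\le\sqrt\beta R_0^d$ with probability at least $1-\sqrt\beta$.
\item By (R2), at most $C_\eps(s\log s)^d$ particles visit the region. Each receives each message at most once. One reception can help to make a cell of $\cC$ active or $\beta$-active only for a fraction $CR_0^d/s^{d+1}$ of the choices. As $R_0^{2d}(\log s)^d/s\to0$, with probability $1-o(1)$ no reception does so.
\end{itemize}
Fix $(t,\cC)$ with all three properties. Take any set of messages, and regard as informed the particles that hold at least one of them. Then no cell of $\cC$ is active or $\beta$-active. So \eqref{eq:local} and Lemma~\ref{lem:iso} give
\[
\operatorname{mino}(\cC)\le C\sqrt\beta\,\mu R_0^d<c_1\mu R_0^d/4 .
\]
Add the messages to the set one at a time. At some step the number of informed particles in $\cC$ first reaches $c_1\mu R_0^d/4$. After this step fewer than $c_1\mu R_0^d/4$ are uninformed. So the message just added is held by at least $(1-\sqrt\beta-c_1/2)\mu R_0^d\ge\mu R_0^d/4$ particles of $\cC$. By \eqref{eq:prop} with $R'=20s$, its source is a spreader, which is a contradiction. Hence all but at most $\gamma\mu s^d$ particles of $\Lambda_s$ are spreaders.

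\emph{Meeting in the middle.} The evolution run backwards from time $2t_*$ has the same law as the original one. By Lemma~\ref{lem:reg}, both are $\beta$-regular with probability tending to $1$. Measure sets of particles at time $t_*$ by the weight that defines $u_{0,20s}$. A spreader $a$ informs a set of weight at least $2/3$ by time $t_*$. If $b$ is a spreader of the reversed evolution, then the particles that can inform $b$ during $[t_*,2t_*]$ have weight at least $2/3$. By \eqref{eq:gnz} and \eqref{eq:poin}, the total weight is less than $4/3$ with probability tending to $1$. The two sets then intersect, and $a$ informs $b$. The theorem follows with $C_*=4C_0+2$.
\end{proof}

\section{Conclusion}

Information carried by collisions spreads linearly in a dilute hard-sphere gas, at fixed density and over arbitrarily long times. So the local mixing proposed in \cite{GS} as a hypothesis for dependent agents is not needed here. Every estimate on the dynamics concerns a time window of constant length, and different windows are related only through stationarity.

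Three questions remain open. The first is whether the exceptional fraction in Theorem~\ref{thm:main} tends to $0$ at fixed density. The second is whether the logarithm in Theorem~\ref{thm:upper} can be removed, and whether an asymptotic speed exists. The third is whether Theorem~\ref{thm:exp} has an analogue throughout the fluid phase.

\appendix
\section{Standard facts on the hard-sphere gas}

The flow is defined for all times for almost every configuration. It preserves $\PP$ and is reversible \cite{Alex,CIP}. The measure $\PP$ is stochastically dominated by the Poisson process of intensity $\mu m$ \cite{GK}. It satisfies the Georgii--Nguyen--Zessin identity: for $f\ge0$,
\begin{equation}\label{eq:gnz}
\EE\sum_{z\in\omega}f(z,\omega-z)=\mu\int\EE\big[f(z,\omega)\one\{z\text{ fits}\}\big]\,m(dz).
\end{equation}
In particular, a given $z$ fits with probability $1-O(\eps)$.

The expected number of crossings of a hypersurface in phase space is the flux of the invariant measure through it \cite[Chapter 4]{CIP}. Combine this with \eqref{eq:gnz} and $\mu\eps^{d-1}=1$. For a deterministic piecewise linear curve $y$, writing $z=(y(t)+\eps\sigma,w)$, we get
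\begin{multline}\label{eq:flux}
\EE\sum_{\text{contacts }(t,z)}f(t,z,\omega_t-z)\\
=\int((w-\dot y(t))\cdot\sigma)_-M(w)\,\EE\big[f(t,z,\omega)\one\{z\text{ fits}\}\big]\,dt\,d\sigma\,dw .
\end{multline}
In the same way, with $z=(x,v)$ and $z'=(x+\eps\sigma,v')$,
\begin{multline}\label{eq:coll}
\EE\sum_{\text{collisions }(t,z,z')}f(t,z,z',\omega_t-z-z')\\
=\mu\int((v'-v)\cdot\sigma)_\mp M(v)M(v')\,\EE\big[f(t,z,z',\omega)\one\{z,z'\text{ fit}\}\big]\,dt\,dx\,d\sigma\,dv\,dv' .
\end{multline}
Here pairs are ordered. The sign is $-$ if $v,v'$ denote the incoming velocities, and $+$ if they denote the outgoing ones.

\begin{lemma}[see \cite{KL,BCDP}]
Suppose that a ball of radius $\eps$ has volume at most $1/(2\mu)$. Let $\omega|_A$ be the part of $\omega$ in $A\subset\TT$. For every $A$, possibly empty,
\begin{equation}\label{eq:poin}
\EE\operatorname{Var}(F\mid\omega|_A)\le2\mu\int_{x\notin A}\EE\big[(F(\omega+z)-F(\omega))^2\one\{z\text{ fits}\}\big]\,m(dz).
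\end{equation}
If $F,F'$ are functions of $\omega|_A,\omega|_{A'}$ bounded by $1$, and $\operatorname{dist}(A,A')\ge r$, then
\begin{equation}\label{eq:mix}
|\operatorname{Cov}(F,F')|\le C\mu\operatorname{vol}(A')\,2^{-r/\eps}.
\end{equation}
\end{lemma}

\begin{proof}
We recall the coupling argument, which is not affected by the velocities. Outside $A$, let particles die at rate $1$, and let them be born with intensity $\mu m$ whenever they fit. This chain is reversible for the conditional law given $\omega|_A$. Its Dirichlet form, averaged over $\omega|_A$, is half the right side of \eqref{eq:poin}.

Couple two copies with the same births and deaths. A particle present in only one copy dies at rate $1$ and causes new discrepancies at rate at most $1/2$. So the mean number of discrepancies decays at least like $e^{-t/2}$. The number of particles is bounded, so the spectral gap is at least $1/2$, which is \eqref{eq:poin}.

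Now take a stationary coupling of two copies with different conditions in $A$. The intensity $g$ of discrepancies is at most $\mu$. It satisfies $g(x)\le\mu\int_{|y-x|\le\eps}g(y)\,dy$ at distance more than $\eps$ from $A$. Hence $g\le C\mu2^{-r/\eps}$ on $A'$, which gives \eqref{eq:mix}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi. Largest random component of a $k$-cube. \emph{Combinatorica} 2, 1982.
\bibitem{Alex} R. K. Alexander. \emph{The infinite hard-sphere system}. PhD thesis, Berkeley, 1975.
\bibitem{APST} K. Aoki, M. Pulvirenti, S. Simonella and T. Tsuji. Backward clusters, hierarchy and Wild sums for a hard sphere system in a low-density regime. arXiv:1408.6571.
\bibitem{BT} R. Baldasso and A. Teixeira. Spread of an infection on the zero range process. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 56, 2020.
\bibitem{BM} I. Benjamini and E. Mossel. On the mixing time of a simple random walk on the super critical percolation cluster. \emph{Probab. Theory Related Fields} 125, 2003.
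\bibitem{BGS} T. Bodineau, I. Gallagher and L. Saint-Raymond. The Brownian motion as the limit of a deterministic system of hard-spheres. \emph{Invent. Math.} 203, 2016.
\bibitem{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta. Spectral gap estimates for interacting particle systems via a Bochner-type identity. arXiv:math/0505533.
\bibitem{BCDM} P. Butt\`a, E. Caglioti, S. Di Ruzza and C. Marchioro. On the propagation of a perturbation in an anharmonic system. arXiv:math-ph/0607023.
\bibitem{CIP} C. Cercignani, R. Illner and M. Pulvirenti. \emph{The Mathematical Theory of Dilute Gases}. Springer, 1994.
\bibitem{CMPS} A. Clementi, A. Monti, F. Pasquale and R. Silvestri. Information spreading in stationary Markovian evolving graphs. \emph{IEEE Trans. Parallel Distrib. Syst.} 22, 2011.
\bibitem{DS} D. Dauvergne and A. Sly. Spread of infections in a heterogeneous moving population. arXiv:2105.11947.
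\bibitem{DHM} Y. Deng, Z. Hani and X. Ma. Long time derivation of the Boltzmann equation from hard sphere dynamics. arXiv:2408.07818.
\bibitem{GK} H.-O. Georgii and T. K\"uneth. Stochastic comparison of point random fields. \emph{J. Appl. Probab.} 34, 1997.
\bibitem{G26} P. Gracar. The Lipschitz surface for Poisson random walks: existence in every dimension and the size of the hills. arXiv:2612.39496.
\bibitem{GS} P. Gracar and A. Stauffer. Percolation of Lipschitz surface and tight bounds on the spread of information among mobile agents. \emph{APPROX/RANDOM}, 2018. arXiv:1806.01140.
\bibitem{GS19} P. Gracar and A. Stauffer. Multi-scale Lipschitz percolation of increasing events for Poisson random walks. \emph{Ann. Appl. Probab.} 29, 2019.
\bibitem{KS05} H. Kesten and V. Sidoravicius. The spread of a rumor or infection in a moving population. \emph{Ann. Probab.} 33, 2005.
\bibitem{KS08} H. Kesten and V. Sidoravicius. A shape theorem for the spread of an infection. \emph{Ann. of Math.} 167, 2008.
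\bibitem{KL} Yu. Kondratiev and E. Lytvynov. Glauber dynamics of continuous particle systems. arXiv:math/0306252.
\bibitem{Lam} H. Lam, Z. Liu, M. Mitzenmacher, X. Sun and Y. Wang. Information dissemination via random walks in $d$-dimensional space. \emph{SODA}, 2012.
\bibitem{Lanford} O. E. Lanford. Time evolution of large classical systems. \emph{Lecture Notes in Physics} 38, 1975.
\bibitem{LM} M. Luczak and C. McDiarmid. Bisecting sparse random graphs. \emph{Random Structures Algorithms} 18, 2001.
\bibitem{MPPT} C. Marchioro, A. Pellegrinotti, M. Pulvirenti and L. Triolo. Velocity of a perturbation in infinite lattice systems. \emph{J. Stat. Phys.} 19, 1978.
\bibitem{MR} P. Mathieu and E. Remy. Isoperimetry and heat kernel decay on percolation clusters. \emph{Ann. Probab.} 32, 2004.
\bibitem{PSW} R. Patterson, S. Simonella and W. Wagner. Kinetic theory of cluster dynamics. \emph{Physica D} 335, 2016.
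\bibitem{PS20} M. Pulvirenti and S. Simonella. A kinetic model for epidemic spread. arXiv:2005.09967.
\bibitem{PS21} M. Pulvirenti and S. Simonella. On the cardinality of collisional clusters for hard spheres at low density. arXiv:2005.09962.
\end{thebibliography}

\end{document}
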